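# Elliptic curves with several non-surjective primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a non-CM elliptic curve over $\mathbf Q$ with square discriminant has surjective mod $p$ representation for every $p>7$. This is sharp. With a theorem of Lemos, it answers Serre's uniformity question, with Serre's constant $37$, for all curves that are not surjective mod $2$. By an independent method we bound the height of $S$-integral points on modular curves of level $p$ polynomially in $p$. It follows that, over any number field, non-CM curves with $S$-integral $j$-invariant have a bounded number of non-surjective primes.

## 1. Introduction

Call a prime $p$ *exceptional* for an elliptic curve $E$ over a number field if $\rho_{E,p}$ is not surjective. Serre asked whether a non-CM curve over $\mathbf Q$ can have an exceptional prime $p>37$. Work of Serre, Mazur and Bilu–Parent–Rebolledo gives the following (see [Zyw] and [Fur, §1.1]).

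$(*)$ If $p\ge 11$, $p\neq13$, is exceptional for a non-CM curve $E/\mathbf Q$, then either the image lies in the normaliser of a non-split Cartan subgroup, or $p\in\{11,17,37\}$ and $j(E)$ is one of six negative numbers.

Morrow [Mor] studied curves with two exceptional primes, one modular curve at a time. For square discriminant he treated $p\le 13$, leaving conjectures for $11$ and $13$.

### Previous results

- Lemos [Lem] answered Serre's question for curves with a rational isogeny, and for curves with image in the normaliser of a split Cartan subgroup at some prime. For curves not surjective mod $2$, this leaves the case of square discriminant.
- For $S$-integral points of level $p$, Baker's method gives $h(j)\le\exp(O_{K,S}(p\log p))$ [Sha, Cai]. On $X_{\rm ns}^+(p)$ over $\mathbf Q$, Bajolet and Sha [BS] also obtained $\log|j|\ll_d p^{6d+5}\log^2p$ for each divisor $d\ge3$ of $(p-1)/2$.
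- The known general bounds for the exceptional primes, and for their number, grow with the height or conductor of the curve [LF, Fur].
- Turcas [Tur] deduces uniformity from the Bombieri–Lang conjecture. He also reports Alpöge's announcement of 7 December 2026, released without proofs, of uniformity over all number fields, with the bound $2^{2^{161}}$ over $\mathbf Q$.

### New results

**Theorem A.** *Let $E/\mathbf Q$ have square discriminant, and let $p\geq 11$ be prime. If the image of $\rho_{E,p}$ lies in the normaliser of a non-split Cartan subgroup, then $j(E)=1728$. Consequently, if $E$ has no CM, then $\rho_{E,p}$ is surjective for every $p>7$.*

This contains both of Morrow's conjectures. It is sharp, since infinitely many such $j$-invariants admit a rational $7$-isogeny [Mor]. Combining it with [Lem] gives:

**Corollary.** *If $E/\mathbf Q$ has no CM and $\rho_{E,2}$ is not surjective, then $\rho_{E,p}$ is surjective for all $p>37$.*

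**Theorem B.** *There is an absolute constant $c$ with the following property. Let $K$ be a number field and $S$ a finite set of places containing the infinite ones. There is an effective $p_0(K,S)$ such that, for every $E/K$ with $j(E)\in\mathcal O_{K,S}$:*

1. *if $p\ge p_0$ is exceptional, then $h(j(E))\le p^{c|S|}$;*
2. *if $E$ has no CM, it has at most $c|S|$ exceptional primes $p\geq p_0$.*

**Theorem C.** *Let $p$ be a large prime and $d\ge8$ a divisor of $(p-1)/2$. Every point of $X_{\rm ns}^+(p)(\mathbf Q)$ with $j\in\mathbf Z$ satisfies*
$$\log|j|\ll d^2p^{3/2+6/d}\log^2p .$$
*In particular $\log|j|\ll p^{7/2}\log^2p$. Consequently, for non-CM curves over $\mathbf Q$ with $j\in\mathbf Z$:*

1. *apart from finitely many $j$, there are at most three exceptional primes $p>37$;*
2. *there is a fixed set of primes of density one in which each curve has at most one exceptional prime.*

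We do not settle Serre's question in general, and we do not use the announcement above. If confirmed, it would supersede Theorems B and C as asymptotic statements. It would not give Theorem A or the Corollary, which leave no range of primes untreated.

Section 2 proves Theorem A. It follows Mazur's strategy of rank-zero quotients, applied at a CM point in bad characteristic instead of at a cusp. The link between products of weight one Eisenstein series and rank zero is due to Borisov–Gunnells [BoG] and Kato [Kat].

Sections 3–6 are independent of Section 2. As in [BS, Sha], following Bilu, they use modular units. The new point is to use a number of units proportional to $p$ at once. That simultaneous linear forms in logarithms give stronger bounds is an idea of Ramachandra, Loxton and Philippon–Waldschmidt. We need polynomial dependence on the number of logarithms, and obtain it with Laurent's interpolation determinants.

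## 2. Proof of Theorem A

Suppose the image lies in the normaliser $\mathcal N$ of $\mathbb F^\times$, where $\mathbb F\subset \operatorname{End}E[p]$ is a field with $p^2$ elements. We have $j=1728+s^2$ with $s=c_6/\sqrt\Delta\in\mathbf Q$. Assume $s\ne0$. Let $v$ be the $2$-adic valuation.

We use the family
$$E_a:\ y^2+axy+y=x^3,\qquad j(E_a)-1728=\frac{(a^6-36a^3+216)^2}{a^3-27}.\tag{1}$$
Over $W[[a]]$, with $W=W(\overline{\mathbf F}_2)$, it is the universal deformation of the supersingular curve $\bar E:y^2+y=x^3$. The group $\operatorname{Aut}\bar E\cong{\rm SL}_2(\mathbf F_3)$ has a normal quaternion subgroup $Q_8$.

### 2.1 Local analysis

**Lemma 1.** *We have $v(s)\ge4$, and inertia at $2$ acts on $E[p]=\bar E[p]$ with image $Q_8$. Moreover $\mathbb F=\mathbf F_p[i]$ for some $i\in Q_8$ of order $4$. In particular $p\equiv3\pmod 4$.*

*Proof.* Following [Ser], consider the character $\varepsilon:G_{\mathbf Q}\to\mathcal N/\mathbb F^\times=\{\pm1\}$. It is nontrivial, because complex conjugation has eigenvalues $1$ and $-1$. Note that $p\nmid|\mathcal N|$, and that elements of $\mathcal N\setminus\mathbb F^\times$ have projective order $2$.

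Let $\ell\ne p$. If the reduction at $\ell$ is potentially multiplicative, inertia acts by unipotent matrices up to sign, hence by $\pm1$. Otherwise it acts on the prime-to-$\ell$ torsion through a group $\Phi$ of automorphisms of the reduction [ST]. For odd $\ell$, an element of order $4$ in $\Phi$ would act on $E[2]\setminus 0$ as a transposition. This is impossible since $\Delta$ is a square. Hence $\varepsilon$ is unramified at every odd $\ell\neq p$.

At $p$, the valuation of $\Delta$ is even, so a quadratic twist of $E$ is semistable over $\mathbf Q_p^{\rm nr}(p^{1/3})$. Let $\theta_1,\theta_2$ be fundamental characters of this field of levels $1$ and $2$. By [Ray, §3.4], the characters on the $p$-torsion are either $\theta_1^{b},\theta_1^{3-b}$, or $\theta_2^{b+p(3-b)}$ and its conjugate, with $0\le b\le3$. Their ratio has order at least $(p-1)/3>2$. The image of inertia at $p$ is tame, hence cyclic, so it lies in $\mathbb F^\times$.

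Therefore $\varepsilon$ ramifies at $2$. The reduction at $2$ is then potentially supersingular, and the image of $\Phi$ in $\operatorname{Aut}\bar E/\pm1=A_4$ has a subgroup of index two. Thus $-1\in\Phi\subset Q_8$. So $E$ acquires good reduction over an extension of $2$-power degree, and $v(j)$ is a positive multiple of $3$. The values $v(s)=1,2,3$ give $v(j)=2,4,8$. Hence $v(s)\ge4$.

Over $\mathbf Q_2^{\rm nr}(E[3])$, which has Galois group $\Phi$, we have $E\cong E_a$ with $v(a)>0$. The number $a^3$ depends only on a subgroup of order $3$, so it is fixed by $-1\in\Phi$. By (1), $r=(a^6-36a^3+216)/s$ satisfies $r^2=a^3-27$ and $r^4+18r^2-27=sr$. Thus $r-1$ is a root of
$$x^4+4x^3+24x^2+(40-s)x-(8+s).$$
The Newton polygon gives $v(r-1)=3/4$. Hence $|\Phi/\pm1|\ge4$, and $\Phi=Q_8$.

Finally, $Q_8\cap\mathbb F^\times$ has index two in $Q_8$, so it contains an element $i$ of order $4$. This element has determinant $1$, so it is not scalar. ∎

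### 2.2 A differential from a quotient of rank zero

Put $N=2p$ and $Y=X_{\rm ns}^+(p)$. Let $X$ be the modular curve of level $N$ attached to $A_3\times\mathcal N$. It is the double cover $s^2=j-1728$ of $Y$. Let $w$ be its involution and $P\in X(\mathbf Q)$ the point given by $E$.

The non-cuspidal complex points of $X(N)$ are triples $(L,e_1,e_2)$ up to homothety, where $L$ is a lattice and $e_1,e_2$ is any basis of $N^{-1}L/L$. For $\ell\nmid N$, the correspondence $T_\ell$ replaces $L$ by the lattices containing it with index $\ell$.

The level group of $X$ contains the scalars. So the $T_\ell$ are self-adjoint on $H^0(X,\Omega^1)$, and each system of eigenvalues belongs to a newform $f$ with trivial character. By Eichler–Shimura, $\operatorname{Jac}X$ is $\mathbf Q$-isogenous to a product of the corresponding varieties $A_f$.

Let $A$ be the quotient of $\operatorname{Jac}X$ corresponding to the eigenspaces with $L(f,1)\ne0$. This condition is Galois-stable by a theorem of Shimura. By Kolyvagin–Logachev [KoL], $A(\mathbf Q)$ is finite.

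Choose $\beta\in\mathbb F$ of norm $-1$. As $p\equiv3\pmod4$, it is a non-square in $\mathbb F$ and does not lie in $\mathbf F_p$. Define
$$G(Q,R)=\frac{\wp(Q)-\wp(R)}{\wp'(Q)\wp'(R)},\qquad D_\beta=\sum_{Q\in(E[p]\setminus0)/\pm1}G(Q,\beta Q).$$
The function $G$ is antisymmetric and odd in each variable. Since $\bar\beta=-1/\beta$, this gives $D_{\bar\beta}=D_\beta$. Thus $D_\beta$ defines a weakly holomorphic form of weight $-4$ on $Y$: at a point $(E',\mathbb F')$, use either root in $\mathbb F'$ of the minimal polynomial of $\beta$.

**Lemma 2.** *The differential $\omega=(c_4D_\beta/j)\,ds$ is regular on $X$ and is pulled back from $A$.*

*Proof.* For a nonzero torsion point $e$ of $\mathbf C/L$ put
$$\mathcal E(e,\lambda)=\sum_{z\in e+L}z^{-1}|z|^{-2\lambda}.$$
This continues to an entire function of $\lambda$, and $\mathcal E(e)=\mathcal E(e,0)$ is Hecke's holomorphic Eisenstein series of weight one. If $t_1,t_2,t_3$ are the points of order two, the addition law for the Weierstrass $\zeta$-function gives
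$$\mathcal E(Q+t_k)=\mathcal E(Q)+\frac{\wp'(Q)}{2(\wp(Q)-\wp(t_k))}.$$
Now use $\wp'^2=4\prod_k(\wp-\wp(t_k))$, $\Delta=16\prod_{k<l}(\wp(t_k)-\wp(t_l))^2$ and Cauchy's determinant. We obtain
$$\det\big(1,\ \mathcal E(Q+t_k),\ \mathcal E(R+t_k)\big)_{k=1,2,3}=\pm\sqrt\Delta\,G(Q,R).$$

So $\sqrt\Delta D_\beta$ is a holomorphic form of weight two on $X$. On $X(N)$ it is a linear combination of ${\rm GL}_2(\mathbf Z/N)$-translates of $\mathcal E(e_1)\mathcal E(e_2)$. It is anti-invariant under $w$. The cusps of $Y$ have odd width $p$, so $w$ fixes every cusp, and the form is cuspidal. Since $dq/q=\pm c_4\,dj/(c_6j)$ and $dj=2s\,ds$, its differential is $\pm2\omega$.

It remains to prove the following claim. *Let $g$ be a scalar-invariant cusp form on $X(N)$ with the eigenvalues $a_\ell$ of a newform $f$ satisfying $L(f,1)=0$. Then $g$ is orthogonal to $\mathcal E(e_1)\mathcal E(e_2)$.* This suffices, because translates of $g$ satisfy the same hypotheses.

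For $t\in(\mathbf Z/N)^\times$ write
$$g(\mathbf Z\tau+\mathbf Z,\ 1/N,\ t\tau/N)=\sum_{\nu\ge1}c(\nu,t)q^{\nu/N}.$$
The Hecke relation reads $a_\ell c(\nu,t)=c(\ell\nu,\ell t)+\ell c(\nu/\ell,t/\ell)$. Hence
$$c(\nu\kappa,\nu t)=a_\nu c(\kappa,t)\qquad\text{for }(\nu,N)=1,\ \kappa\mid N^\infty.\tag2$$

Unfold the Petersson integral of $\operatorname{vol}(L)^\lambda\mathcal E(e_1,\lambda)\mathcal E(e_2)$ against $g$. Given $z\in e_1+L$, we can normalise so that $L=\mathbf Z\tau+\mathbf Z$, $z=n/N$ and $e_2=b\tau/N$. Here $n\ge1$ is prime to $N$, $b\in(\mathbf Z/N)^\times$, and $\tau$ is determined modulo $N$. We have
$$\mathcal E(b\tau/N)=\text{const}-2\pi i\sum_{m,k\ge1}(1_{m\equiv b}-1_{m\equiv-b})q^{mk/N}.$$
Up to a factor holomorphic at $\lambda=0$, the integral is therefore
$$\sum_{(mn,N)=1}\ \sum_{k\ge1}\frac{\overline{c(mk,m/n)-c(mk,-m/n)}}{n^{1+2\lambda}(mk)^{1+\lambda}}.$$

Write $k=k'\kappa$ with $(k',N)=1$ and $\kappa\mid N^\infty$. By (2), $c(mk,\pm m/n)=a_{mk'}\,c(\kappa,\pm1/(nk'))$. Expand
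$$\overline{c(\kappa,1/t)-c(\kappa,-1/t)}=\sum_\psi c_\psi(\kappa)\psi(t)$$
in Dirichlet characters modulo $N$. Rankin's identity turns the sum into
$$L^{(N)}(f,1+\lambda)\sum_\psi L^{(N)}(f\otimes\psi,1+\lambda)\sum_{\kappa\mid N^\infty}c_\psi(\kappa)\kappa^{-1-\lambda},$$
where $L^{(N)}$ omits the Euler factors at $N$. The last series converges near $\lambda=0$, by Rankin's bound $c(\nu,t)\ll\nu^{4/5}$. So the integral vanishes at $\lambda=0$. ∎

### 2.3 Non-vanishing in characteristic two

Torsion of odd order is constant over $W[[a]]$, so $\mathbb F$ and $\beta$ act on $E_a[p]$.

**Lemma 3.** *$D_\beta(E_a)$ is $2$ times a unit of $W[[a]]$.*

*Proof.* Put $\xi=x/(1+ax)$ and $z=y/(1+ax)$. On nonzero $p$-torsion points these take values in $W[[a]]$. Since $\wp'=2y+ax+1$,
$$G(Q,R)=\frac{\xi_Q-\xi_R}{(1+2z_Q)(1+2z_R)}\equiv(\xi_Q-\xi_R)(1+2z_Q+2z_R)\pmod4.$$
The function $\xi$ is even, so $\sum_{Q/\pm}(\xi_Q-\xi_{\beta Q})=0$. Thus $2\mid D_\beta$, and the reduction of $D_\beta/2$ modulo $(2,a)$ is
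$$\Sigma=\sum_{Q\in(\bar E[p]\setminus0)/\pm1}(x_Q+x_{\beta Q})(y_Q+y_{\beta Q}).$$

The automorphism $i$ has the form $(x,y)\mapsto(x+u^2,\ y+ux+u')$ with $u^3=1$. It commutes with $\beta$ by Lemma 1. The terms for $Q$ and $iQ$ therefore add up to $u(x_Q+x_{\beta Q})^2$.

Choose representatives $\mathcal R$ for $(\bar E[p]\setminus0)/\langle i\rangle$, and write $\beta Q=i^{k(Q)}Q'$ with $Q,Q'\in\mathcal R$. The map $Q\mapsto Q'$ permutes $\mathcal R$. Putting $k=\sum_Q k(Q)$, we get
$$\Sigma=u\Big(\sum_{Q\in\mathcal R}(x_Q+x_{\beta Q})\Big)^2=u\,(ku^2)^2.$$
Identify $\bar E[p]$ with $\mathbb F$ and multiply over $\mathcal R$, as in Gauss's lemma. This gives $i^k=\beta^{(p^2-1)/4}$. Since $\beta$ is a non-square, $k$ is odd, and $\Sigma\ne0$. ∎

### 2.4 Conclusion

The rule $a\mapsto(E_a,\mathbb F)$ defines an analytic map from the disc $\mathcal B=\{a\in\mathbf C_2:v(a)>0\}$ to $Y$. Its image contains the point given by $E$.

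The map $j:\mathcal B\to\{v(j)>0\}$ is Galois with group $\operatorname{Aut}\bar E/\pm1$. Since $Q_8$ normalises $\mathbb F$, the map to $Y$ factors through $\mathcal B/Q_8$. This is a cyclic cubic cover of the $j$-disc, branched only at $j=0$. Its degree is odd, so it splits over the disc
$$\mathcal J=\{v(j-1728)>6\},$$
which does not contain $0$. By Lemma 1, $j(E)\in\mathcal J$.

We thus have an analytic section $\mathcal J\to Y$ through the point given by $E$. Its preimage in $X$ is an open unit disc with coordinate $\sigma=s/8$. The points $P$ and $wP$ have coordinates $\pm\sigma_0$, with $0<|\sigma_0|<1$.

By Lemma 3, $c_4D_\beta/j$ has no zero on this disc. It is a function of $\sigma^2$, so
$$\omega=b_0\Big(1+\sum_{k\ge1}b_k\sigma^{2k}\Big)d\sigma,\qquad b_0\ne0,\quad|b_k|\le1.$$
On an open disc the abelian integral is computed by termwise integration, even for curves of bad reduction [KRZB, §3]. The denominators that arise are odd, so
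$$\int_{wP}^P\omega=2b_0\sigma_0\Big(1+\sum_{k\ge1}\frac{b_k\sigma_0^{2k}}{2k+1}\Big)\ne0.$$
But the image of $P-wP$ in the finite group $A(\mathbf Q)$ is torsion, so the integral is zero by Lemma 2. This contradiction proves $j=1728$.

Now let $E$ be non-CM with square discriminant, so that $j>1728$. For $p\ge11$ with $p\ne13$, surjectivity follows from $(*)$. For $p=13$, Morrow reduces the question to $X_{S_4}(13)$ and checks that its four known rational points give no such curve. By [BDMTV] it has no other rational points. ∎

## 3. Logarithms near an arithmetic progression

From now on the notation is independent of Section 2. Implied constants are absolute and effective unless indicated. Let $\Omega$ be $\mathbf C$ or $\mathbf C_\ell$, and let $h$ be the absolute logarithmic height.

**Proposition 4.** *Let $L\subset\Omega$ be a number field of degree $D$, and $\Lambda$ a linear form on $\Omega^m$, $m\ge1$. For $H,Z\ge1$ and $\rho\ge e$ put*
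$$B=6(m+1)^2Z,\qquad T=\Big\lceil\frac{28m^2DH}{\log\rho}\Big\rceil,\qquad N=\Big\lceil9m+\frac{16mD\log B}{\log\rho}\Big\rceil .$$
*Let $\mathcal X\subset\Omega$ be finite. Suppose that each $x\in\mathcal X$ satisfies*
$$|x|\le\frac1{16(m+1)\rho},\qquad e^x\in L,\qquad h(e^x)\le H,\qquad|x-\Lambda(z_x)|\le\rho^{-3NT}$$
*for some $z_x\in\mathbf Z^m\cap[-Z,Z]^m$. Then $|\mathcal X|\le2(m+1)N((m+1)T)^m$.*

We use Philippon's zero estimate in the following form [Wal, Theorem 5.1]. Let $\Sigma\subset\mathbf G_a^\mu\times\mathbf G_m$ be finite and contain the identity. Suppose a nonzero polynomial of bidegree at most $(T,N)$ vanishes on all sums of $\mu+1$ elements of $\Sigma$. Then there is a subspace $V\subset\mathbf G_a^\mu$, of dimension $\nu$, such that one of the following holds:

- $\Sigma$ meets at most $2(\mu+1)NT^{\mu-\nu}$ cosets of $V\times\{1\}$;
- $\nu<\mu$, and $\Sigma$ meets at most $(\mu+1)T^{\mu-\nu}$ cosets of $V\times\mathbf G_m$.

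*Proof.* Put $\epsilon=\rho^{-3NT}$, $g=2(m+1)$ and $\Theta=(m+1)T$. Suppose $|\mathcal X|>gN\Theta^m$.

**Step 1: a nonzero determinant.** Choose an affine subspace of least dimension $\mu$ that contains $z_x$ for more than $gN\Theta^\mu$ elements $x$. Keep only these elements, and subtract one of them from all of them. Then project the vectors onto $\mu$ coordinates that are injective on their span, and rewrite $\Lambda$ in those coordinates. The bounds for $|x|$, $H$, $Z$ and $\epsilon$ at most double.

If $\mu=0$, we obtain $x\ne0$ with $|x|\le2\epsilon$. This contradicts Liouville's inequality $|e^x-1|\ge e^{-3DH}$. So $\mu\ge1$.

Let $\Sigma$ be the resulting set of points $(z_x,e^x)$. The first alternative of the zero estimate fails, because the $e^x$ are distinct. By minimality of $\mu$, the second would give
$$|\Sigma|\le(\mu+1)T^{\mu-\nu}gN\Theta^\nu\le gN\Theta^\mu,$$
which is also false.

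Put $R=N\binom{T+\mu}\mu$. There are therefore $R$ sums $(z_j,e^{y_j})$ of $\mu+1$ elements of $\Sigma$ such that
$$\mathcal D=\det\big(z_j^\tau e^{ky_j}\big)\ne0.$$
The rows are indexed by $|\tau|\le T$ and $0\le k<N$, and the columns by $j$. We have
$$\|z_j\|_\infty\le gZ,\quad h(e^{y_j})\le gH,\quad|y_j-\Lambda(z_j)|\le g\epsilon,\quad|y_j|,\,|\Lambda(z_j)|\le\frac1{4\rho}.$$
The product formula gives
$$R^{-1}\log|\mathcal D|\ge-D(\log R+T\log B+NgH).\tag3$$

**Step 2: an upper bound.** After reordering coordinates, $\Lambda$ is a multiple of a form $s(z)=z_1+\sum_{i\ge2}b_iz_i$ with $|b_i|\le1$. Let $z_j(\xi)$ be obtained from $z_j$ by adding $(\xi-1)s(z_j)$ to its first coordinate, so that $s(z_j(\xi))=\xi s(z_j)$. Consider the columns
$$C_j(\xi)=\big(z_j(\xi)^\tau e^{k\xi\Lambda(z_j)}\big)_{\tau,k}.$$
For $|\xi|\le\rho$ their entries are analytic and at most $(\rho B)^Te^N$ in absolute value.

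Put $J=\binom{T+\mu-1}{\mu-1}$, so that $NT/m\le R/J\le N(T+1)$. Expand $C_j(\xi)$ in powers of $\xi s(z_j)$ and in the $J$ monomials of degree at most $T$ in the last $\mu-1$ coordinates. The coefficient vectors do not depend on $j$. Hence any determinant with $n$ columns $C_j(\xi)$ and $R-n$ constant columns vanishes at $\xi=0$ to order at least
$$\sum_{i=0}^{n-1}\lfloor i/J\rfloor\ge\frac{n^2}{2J}-n.$$

The entries of the $j$-th column of $\mathcal D$ differ from those of $C_j(1)$ by at most $g\epsilon B^Te^N$, and $g\epsilon\le\rho^{-R/J}$. Expand $\mathcal D$ by multilinearity and apply the Schwarz lemma to each of the $2^R$ terms. Since $n^2/2+(R-n)R\ge R^2/2$, we get
$$R^{-1}\log|\mathcal D|\le\log(2R)+T\log(\rho B)+N+\log\rho-\frac R{2J}\log\rho.\tag4$$

**Step 3: comparison.** We have $\log(2R)\le N+T\log B$. So (3) and (4) imply
$$\frac{NT\log\rho}{2m}\le\big(2T\log\rho+4DT\log B\big)+7mDNH.$$
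By the choice of $N$, the bracket is less than half the left side. By the choice of $T$, the last term is at most half of it. This is a contradiction. ∎

## 4. Many units close to 1

Let $E/K$ have $S$-integral $j$-invariant, and let $p\ge p_0$ be exceptional. Take $p_0$ so large that each quantity below depending only on $K$ and $S$ is at most $\log p$. For large $p_0$, the image lies in a Borel subgroup or in the normaliser of a Cartan subgroup [LF, §1.1].

Put $M=\max_{v\in S}\log|j|_v$. We may assume $M\ge p^{3/2}$, and then $h(j)\le|S|M$. In the Borel case, with stable line $C$, replace $(E,C)$ by $(E/C,E[p]/C)$ if that increases $M$.

Embed $\bar K$ in $\Omega$ over a place attaining the maximum. Then $E(\Omega)=\Omega^\times/q^{\mathbf Z}$, with $\log|q|=-M+O(1)$. In the Borel case $C\ne\mu_p$, since otherwise $E/C$ would have parameter $q^p$ and a larger $M$. Fix $t=q^{1/p}$ and a primitive $p$-th root of unity $\zeta$.

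For $Q\in E[p]\setminus0$, let $g(Q)=g(-Q)$ be the $12p^2$-th power of the Siegel function. We use three facts from [KuL, Chapter 2].

- $g$ is Galois-equivariant, and both $g(Q)$ and $p^{12p^2}/g(Q)$ are integral over $\mathbf Z[j]$.
- A product $\prod_{Q/\pm}g(Q)^{n(Q)}$ is constant as a modular function only if all $n(Q)$ are equal.
- For $Q=t^a\zeta^b$ with $0\le a<p$,
$$g(Q)=q^{6p^2B_2(a/p)}\Big[\prod_{k\ge0}(1-q^kt^a\zeta^b)\prod_{k\ge1}(1-q^kt^{-a}\zeta^{-b})\Big]^{12p^2}.$$

Using integrality and this formula at every place gives $h(g(Q))\ll p^2(1+h(j))$.

We now choose a subgroup $J\subset\mathbf F_p^\times$ containing $-1$, of index $n$, together with sets $O_i$ indexed by the cosets $i\in\mathbf F_p^\times/J$ and a field $L$.

- *Cartan case.* There is a quadratic form $\mathfrak q$ on $E[p]$, namely the norm or $xy$, which Galois multiplies by $\pm\det\rho_{E,p}$. Take $O_i=\{Q:\mathfrak q(Q)\in i\}$ and $L=K\cdot\mathbf Q(\zeta)^J$. Take $J=\{\pm1\}$, except in Section 6.
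- *Borel case.* Let Galois act on $C=\langle Q_0\rangle$ by $\psi$. Take $J=\{a:a^{12}=1\}$ and $O_i=iQ_0$, and let $L$ be the field cut out by $\psi^{12}$.

In both cases $G_L$ preserves each $O_i$, and $L/K$ is abelian of degree dividing $p-1$. It is unramified outside $p$. In the Borel case this holds because the eigenvalues of inertia away from $p$ are twelfth roots of unity.

Let $\Gamma\subset L^\times$ be the group of units outside $S$ and $p$, and let $r$ be its rank. Then
$$u_i:=\prod_{Q\in O_i}g(Q)=\gamma_i\,q^{e_i}f_i(t)\in\Gamma,\qquad\gamma_i=\prod_{\zeta^b\in O_i}(1-\zeta^b)^{12p^2}\in\Gamma .$$
Indeed $\gamma_i=1$ in the Borel case, and $O_i$ is stable under $J$ in the Cartan case. The $e_i$ are integers with $|e_i|\le p^4$. Each $f_i$ is a product of factors $1-\zeta^bt^a$ with $a\ge1$, with at most $24p^3$ factors for each $a$.

Let $\mathcal L=\{b\in\mathbf Z^n:\sum b_i=\sum b_ie_i=0\}$. For $b\in\mathcal L$ put $\alpha_b=\prod(u_i/\gamma_i)^{b_i}=\prod f_i(t)^{b_i}$. A logarithm of $\alpha_b$ is
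$$x_b=\sum_{\nu\ge1}\frac{c_\nu t^\nu}\nu,\tag5$$
where $c_\nu\in\mathbf Z[\zeta]$ has all complex conjugates at most $24p^3\nu^2\|b\|_1$ in absolute value.

Choose $k=n-2$ independent vectors in $\mathcal L$, each with at most three nonzero entries, of size $O(p^4)$. The corresponding units $\alpha_1,\dots,\alpha_k$ satisfy
$$h(\alpha_i)\le M^{10},\qquad|\log\alpha_i|\le p^{O(1)}e^{-M/p}.\tag6$$

Fix multiplicatively independent $\eta_1,\dots,\eta_r\in\Gamma$, to be specified later. Consider the determinants, in a basis of $\Gamma/\text{torsion}$, of $r$ elements each of which is some $\eta_i$ or has height at most $M^{10}$. Let $Z\ge M$ bound their absolute values.

**Lemma 5.** *Suppose the $\alpha_i$ are multiplicatively independent, and put $m=r-k+1$. There is a linear form $\Lambda$ on $\Omega^m$ with the following property. If $|x|\le1/4$, $e^x\in\Gamma$ and $h(e^x)\le M^{10}$, then*
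$$|x-\Lambda(z)|\le Z^{O(1)}e^{-M/p}$$
*for some $z\in\mathbf Z^m$ with $\|z\|_\infty\le Z^{O(1)}$.*

*Proof.* Renumber so that the $\alpha_i$ and $\eta_1,\dots,\eta_{r-k}$ are independent, with determinant $\delta$. Let $w\le p^3$ be the number of roots of unity in $L$. Cramer's rule gives integers $y_i,z_i$ of size at most $Z$, and an integer $z_0$, such that
$$x=\sum_{i=1}^k\frac{y_i}\delta\log\alpha_i+\sum_{i=1}^{r-k}z_i\frac{\log\eta_i}\delta+z_0\frac{2\pi\sqrt{-1}}{w\delta}.$$
Over $\mathbf C$ we use principal logarithms, and imaginary parts give $|z_0|\le w(r+1)Z$. Over $\mathbf C_\ell$ we use the Iwasawa logarithm and omit the last term. The first sum is at most $Z^{O(1)}e^{-M/p}$ by (6). ∎

## 5. Proof of Theorem B

Assume $M\ge p^{c_1}$, where $c_1\ge6$ is a large absolute constant. Put $D=[L:\mathbf Q]$. We have
$$k\ge p/13,\qquad D,\,r\le3|S|p,\qquad|\operatorname{disc}L|\le p^{2D},$$
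the last because $L/K$ is tame and unramified outside $p$.

The standard bounds recalled in [Cai, §2] show that the regulator of $\Gamma$ is at most $p^{O(|S|p)}$. By [BuG, Lemma 1], there is a basis $\eta_1,\dots,\eta_r$ of $\Gamma$ modulo torsion such that
$$\prod h(\eta_i)\le(r!)^2\operatorname{Reg}\Gamma\le p^{O(|S|p)},\tag7$$
and such that the exponents of any $\lambda\in\Gamma$ are $\ll(r!)^2D^2h(\lambda)$. We may therefore take $\log Z=p^3\log M$.

**The $\alpha_i$ are independent.** Otherwise Cramer's rule gives $b\in\mathcal L$ with $\alpha_b=1$ and $0<\|b\|_1\le Z^{O(1)}$. By (5), $|x_b|<1/4$, so $x_b=0$.

The series $\sum c_\nu t^\nu\,dt/t$ is the logarithmic differential of a nonconstant modular unit on $X(p)$. It is thus a nonzero section of $\Omega^1(\text{cusps})$, a line bundle of degree less than $p^3$. So the first nonzero $c_\nu$ has $\nu\le p^3$. Taking its norm gives $|c_\nu|\ge Z^{-O(p)}$ in $\Omega$. Since $|t|\ll e^{-M/p}$ and $M\ge p^6$, this term dominates the rest of (5). Hence $x_b\ne0$, a contradiction.

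**Counting.** Put $H=M^{1/2}$ and $\rho=e$. By (7), the number of elements of $\Gamma$ of height at most $H/2$ is at least
$$\prod_i\frac H{2r\,h(\eta_i)}\ge H^rp^{-O(|S|p)}.$$

Put $\delta=1/(16(m+1)e)$. These elements fall into at most $Hp^{O(|S|p)}$ classes such that every ratio within a class is $e^x$ with $|x|\le\delta$. Over $\mathbf C$, subdivide the rectangle containing their logarithms. Over $\mathbf C_\ell$, their valuations take $O(DH)$ values, and the local units within $\delta$ of $1$ have index at most $(\ell/\delta)^D$. Dividing the largest class by one of its members gives a set $\mathcal X$ of logarithms with
$$|\mathcal X|\ge H^{r-1}p^{-O(|S|p)}.$$

Apply Proposition 4 with the form from Lemma 5. Here $T\le p^{O(1)}M^{1/2}$ and $N\le p^{O(1)}\log M$. For large $c_1$ we have $Z^{O(1)}e^{-M/p}\le e^{-3NT}$, as required. Therefore
$$|\mathcal X|\le p^{O(|S|p)}H^{r-k+1}\log M.$$
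Comparing the two bounds gives $H^{k-3}\le p^{O(|S|p)}$. Since $k\ge p/13$, we conclude that $M\le p^{O(|S|)}$. This proves (1).

For (2) we use Le Fourn's theorem [LF, Theorem 5.2]. Let $E/K$ have no CM, and let $\mathcal P_B$ and $\mathcal P_C$ be disjoint finite sets of primes with image in a Borel subgroup and in a Cartan normaliser respectively. Then
$$\prod_{p\in\mathcal P_B}p\ \prod_{p\in\mathcal P_C}\frac{p^2}4\ \ll_K\ \big(1+h(j)+|\mathcal P_C|\big)^2.\tag8$$
Suppose there are $\kappa$ exceptional primes at least $p_0$, the least being $p$. Then (1) and (8) give $p^\kappa\ll_K(p^{O(|S|)}+\kappa)^2$. Hence $\kappa\ll|S|$. ∎

## 6. Proof of Theorem C

Take $K=\mathbf Q$, $S=\{\infty\}$ and $J$ of index $d$. Then $L$ is totally real of degree $d$, and $r=d$, $k=d-2$, $m=3$. We assume $M=\log|j|\ge p^{3/2}$. By Theorem B, $\log M\ll\log p$. Write $\operatorname{Log}\lambda=(\log|\sigma_a\lambda|)_a$, where $a$ runs over $\mathbf F_p^\times/J=\operatorname{Gal}(L/\mathbf Q)$.

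**Independence.** Let $\chi$ be a nontrivial character of $\mathbf F_p^\times/J$. Insert the Fourier series $B_2(x)=\frac1{2\pi^2}\sum_{\nu\ne0}\nu^{-2}e^{2\pi i\nu x}$ in the definition of $e_i$. The Gauss sums of $\chi\circ\mathfrak q$ over $\mathbf F_{p^2}$ have modulus $p$, so
$$\Big|\sum_i\chi(i)e_i\Big|=\frac{6p^3}{\pi^2}\,|L(2,\bar\chi^2)|\gg p^3.$$
Since $\sigma_au_i=u_{ai}$, we have
$$\log|\sigma_a(u_i/\gamma_i)|=e_{ai}\log|q|+O(p^3).$$
For $b\in\mathcal L$, the main term of $\operatorname{Log}\alpha_b$ thus has Euclidean norm $\gg p^3M\|b\|_2$, while the error is $O(p^4\|b\|_2)$. So the $\alpha_i$ are independent.

**Small units.** Take $\eta_i=\prod_{a\in i}(1-\zeta^a)>0$. The singular values of the matrix with columns $\operatorname{Log}\eta_i$ are $\log p$ and the numbers $\sqrt p\,|L(1,\chi)|$. These are nonzero and $O(\sqrt p\log p)$.

The lattice $\operatorname{Log}\Gamma\subset\mathbf R^d$ has covolume $R_L\log p\gg1$, by Friedman's lower bound for regulators. Hadamard's inequality therefore allows $\log Z\ll d\log p$.

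**Counting.** Put $A=\lceil100p^{6/d}\rceil$ and $\rho=e^d$. The $(A+1)^d$ products $\prod\eta_i^{a_i}$ with $0\le a_i\le A$ are positive algebraic integers. They have height at most $H/2$, for some $H\asymp A\sqrt p\log p$. Their logarithms lie in $[-dH,dH]$. Subdividing into intervals of length $1/(64\rho)$ and taking differences gives a set $\mathcal X$ with
$$|\mathcal X|\gg A^d/(dHe^d).$$

In Proposition 4 we now have $T\ll H$ and $N\ll d\log p$. Its conclusion would give
$$A^{d-4}\ll d^2e^dp^2\log^5p.$$
This is false for large $p$, because $A^{d-4}\ge A^{d/2}\ge10^dp^3$. So the approximation hypothesis fails, which by Lemma 5 means $Z^{O(1)}e^{-M/p}>\rho^{-3NT}$. Hence
$$M\ll p\,d\,NT\ll d^2p^{3/2+6/d}\log^2p.$$
Taking $d=(p-1)/2$ gives $M\ll p^{7/2}\log^2p$.

**Consequences.** By $(*)$, exceptional primes above $37$ are non-split. Let $p$ be the least of them. If there are four, (8) gives $p^4\ll1+h(j)$, so $p$ is bounded. For each fixed $p$, Siegel's theorem leaves finitely many $j\in\mathbf Z$. This proves (1).

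For (2), take the sufficiently large primes $p$ for which $(p-1)/2$ has a divisor in $[13,p^{1/5}]$. They have density one, by Dirichlet's theorem and the divergence of $\sum_\ell1/\ell$. For such $p$ the bound reads $\log|j|=o(p^2)$. A second exceptional prime larger than $p$ would give $p^2\ll1+h(j)$ by (8), which is impossible. ∎
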